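\documentclass[aps,pre,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{xcolor}
\usepackage{tcolorbox}
\usepackage{hyperref}
\newcommand{\resultbox}[1]{\begin{tcolorbox}[width=\linewidth,colback=gray!5,colframe=black!35,boxrule=0.5pt,arc=2mm,left=3pt,right=3pt,top=3pt,bottom=3pt]#1\end{tcolorbox}}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\bm{\mathcal K}}
\newcommand{\Ch}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Which Baths Make Fluctuation Bands Topological?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral active noise was recently found to create Chern bands in the displacement spectrum of a reciprocal crystal. We determine all on-site baths that have this ability, and find that neither chirality nor active forcing is required. If the noise spectrum is real and the identity, friction, and noise matrices are linearly dependent, then every Chern number vanishes in every reciprocal network. In all other cases, a network of pinned sites and central springs can reproduce any finite-range band structure, and hence any Chern numbers. Two isotropic heat baths are therefore never enough, while three are enough exactly when their points in the mobility--temperature plane are not collinear. We solve a kagome lattice with three white-noise baths for all parameters. Its fluctuation bands can be topological arbitrarily close to equilibrium, or at all nonzero frequencies at once.
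\end{abstract}
\maketitle

\section{Introduction}

A Chern number measures the twisting of an isolated family of eigenspaces over the Brillouin zone. It was introduced in physics to explain the quantized Hall conductance, and it also counts the states bound to an edge~\cite{tknn,haldane,hatsugai}. Classical realizations, from gyroscopic lattices to active fluids, normally obtain it by building a handedness into the equations of motion~\cite{nash,shankar}. On-site loss can produce it too, in combination with nonreciprocal couplings~\cite{zhu}. In such systems noise may serve to measure the invariant~\cite{wang}, but does not create it.

The invariant can also be assigned to a correlation matrix. For open fermionic systems, engineered reservoirs give a Chern number to the steady-state covariance~\cite{bardyn,budich}, and both obstructions and general constructions are known~\cite{goldstein}. These reservoirs couple different sites and carry the phases of the target state themselves.

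Maire recently showed that much less is needed in a classical crystal~\cite{maire}. He studied the spectrum $\bm S(\bm k,\omega)$ of the displacements, whose eigenvectors are known in fluid mechanics as spectral proper orthogonal modes~\cite{towne}. With reciprocal springs and an independent rotating random force on each site, $\bm S$ has Chern bands although the mechanics and the noise have none. For the honeycomb lattice he obtained the values $\pm1$ from local two-band theories, on the assumption that no further gap closes, and from numerical evaluation. Several other lattices were treated numerically. In that model the topology disappears when the forces stop rotating.

This raises two questions. Which on-site baths can make the fluctuations of a reciprocal network topological, and which Chern numbers can they reach? We answer both completely.

\resultbox{A set of on-site baths either yields zero Chern numbers in all reciprocal networks, or yields every Chern number in some network. A linear condition on friction and noise decides which. Three ordinary heat baths can belong to the second class.}

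Section~\ref{sec:model} defines the networks. Section~\ref{sec:origin} gives the classification and identifies the mechanism that replaces chiral forcing. Section~\ref{sec:kagome} gives the exact phase diagram of a thermal kagome lattice, with every gap closing located. Edge modes are treated in Sec.~\ref{sec:edge}, and the scope of the results in Sec.~\ref{sec:discussion}. All results are analytical, and the longer proofs are in the appendices.

\section{Model}
\label{sec:model}

\subsection{Networks and baths}

We consider periodic networks in the plane, with finitely many sites per cell and bonds of finite range. The displacement $\bm u_i$ of site $i$ has $d=2$ components for in-plane motion, or $d=1$ for transverse motion. The energy is
\begin{equation}
\frac12\sum_i\bm u_i^\T\bm\mu_i\bm u_i+\frac12\sum_{\langle ij\rangle}\kappa_{ij}\left[\bm n_{ij}\cdot(\bm u_i-\bm u_j)\right]^2 ,
\end{equation}
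with positive-semidefinite pinning matrices $\bm\mu_i$ and spring constants $\kappa_{ij}\ge0$. For $d=2$, $\bm n_{ij}$ is the unit bond vector. For $d=1$ it equals $1$. Writing $\K$ for the Hessian, the dynamics is
\begin{equation}
\bm\gamma_i\dot{\bm u}_i=-\sum_j\K_{ij}\bm u_j+\bm f_i .
\end{equation}
The forces $\bm f_i$ are stationary, have zero mean, and are independent on different sites.

A \emph{bath} is a pair $(\bm\gamma,\bm q)$ of positive-definite $d\times d$ matrices. The friction $\bm\gamma$ is real and symmetric, and the force spectrum $\bm q(\omega)$ is Hermitian. We call the bath \emph{chiral} at frequency $\omega$ if $\bm q(\omega)$ is not real. A heat bath at temperature $T$ has $\bm q=2T\bm\gamma$, with $k_B=1$. The model of Ref.~\cite{maire} has a single bath,
\begin{equation}
\bm\gamma=\gamma\bm I,\qquad \bm q=q_0\begin{pmatrix}1&-\ii\chi\\ \ii\chi&1\end{pmatrix},
\label{eq:maire}
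\end{equation}
which is chiral for $\chi\neq0$. A network is \emph{built from} a finite list of baths $(\bm\gamma_a,\bm q_a)$ if each site is coupled to a bath of the list, in a periodic pattern.

\subsection{Displacement spectrum}

We fix $\omega\ne0$ and Fourier transform with the kernel $e^{\ii\omega t-\ii\bm k\cdot\bm R}$, where $\bm R$ labels the cell. Let $\bm\Gamma$ and $\bm Q$ be the block-diagonal friction and noise matrices of one cell. Both are independent of $\bm k$. The displacement spectrum is
\begin{equation}
\bm S=\bm G\bm Q\bm G^\dagger,\qquad \bm G=\bm A^{-1},\qquad \bm A=\K(\bm k)-\ii\omega\bm\Gamma .
\end{equation}
The matrix $\bm A$ is invertible because $\im(\bm u^\dagger\bm A\bm u)=-\omega\,\bm u^\dagger\bm\Gamma\bm u$ vanishes only for $\bm u=\bm 0$. For an unpinned network, $\bm S$ is understood as the limit of vanishing pinning. We often use the inverse spectrum
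\begin{equation}
\bm H=\bm S^{-1}=\bm A^\dagger\bm Q^{-1}\bm A ,
\label{eq:H}
\end{equation}
which has finite range in real space.

\subsection{Gaps and Chern numbers}

Let $E_1[\bm X]\le E_2[\bm X]\le\dots$ be the eigenvalues of a Hermitian Bloch matrix $\bm X(\bm k)$. Gap $m$ is \emph{open} if $E_m<E_{m+1}$ at every $\bm k$, and \emph{full} if $\max_{\bm k}E_m<\min_{\bm k}E_{m+1}$. For an open gap, the projector $\bm P_m$ on the lowest $m$ bands defines
\begin{equation}
\Ch_m[\bm X]=\frac{\ii}{2\pi}\int_{\rm BZ}\operatorname{tr}\bm P_m\left[\partial_{k_x}\bm P_m,\partial_{k_y}\bm P_m\right]d^2k .
\end{equation}
We write $\Ch_m=\Ch_m[\bm S]$. The sign convention is that of Ref.~\cite{maire}.

We say that $\bm X$ \emph{reproduces} a Bloch matrix $\bm Z$ within $\eta$ if there are an integer $m_0\ge0$, a shift $x_*$, and a scale $\ell>0$ with two properties. First,
\begin{equation}
\left|\frac{E_{m_0+n}[\bm X]-x_*}{\ell}-E_n[\bm Z]\right|\le\eta
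\label{eq:reproduce}
\end{equation}
for all $\bm k$ and all bands $n$ of $\bm Z$. Second, whenever gap $n$ of $\bm Z$ is open, gap $m_0+n$ of $\bm X$ is open and $\Ch_{m_0+n}[\bm X]=\Ch_n[\bm Z]$. For small $\eta$, full gaps of $\bm Z$ then give full gaps of $\bm X$.

\section{Origin and classification of the correlation topology}
\label{sec:origin}

\subsection{What is always Chern-trivial}
\label{sec:nogo}

Reciprocity gives $\K(-\bm k)^*=\K(\bm k)$. The generator $-\bm\Gamma^{-1}\K$ is similar, through a constant matrix, to the Hermitian matrix $-\bm\Gamma^{-1/2}\K\bm\Gamma^{-1/2}$, which has the same symmetry. The deterministic bands are therefore Chern-trivial for any pattern of friction. So are those of the constant matrix $\bm Q$.

For the spectrum, reciprocity gives $\bm G(-\bm k)^*=\bm G(\bm k)^\dagger$, and hence
\begin{equation}
\widetilde{\bm S}(\bm k)\equiv\bm S(-\bm k)^*=\bm G^\dagger\bm Q^*\bm G .
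\end{equation}
Complex conjugation reverses the Berry curvature, whereas $\bm k\to-\bm k$ preserves the orientation of the zone. Thus $\Ch_m[\widetilde{\bm S}]=-\Ch_m$. Suppose that a continuous periodic matrix maps the subspace of $\widetilde{\bm S}$ on one side of gap $m$ bijectively onto the corresponding subspace of $\bm S$. These two bundles are then isomorphic. Since the Chern numbers on the two sides of a gap add to zero, we get $\Ch_m[\widetilde{\bm S}]=\Ch_m$, and so $\Ch_m=0$. Such a map exists in two cases.

\emph{Uniform friction and real noise.} If $\bm\Gamma=\gamma\bm I$, then $\bm G$ commutes with $\bm G^\dagger$, so $\bm U=\bm G(\bm G^\dagger)^{-1}$ is unitary. For real $\bm Q$ it satisfies $\bm U\widetilde{\bm S}\bm U^\dagger=\bm S$.

\emph{Noise affine in the friction.} Let $\bm Q=\alpha\bm I+\alpha'\bm\Gamma$, with real coefficients of either sign. From $\bm A^\dagger-\bm A=2\ii\omega\bm\Gamma$ we obtain
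\begin{equation}
\bm G-\bm G^\dagger=2\ii\omega\,\bm G\bm\Gamma\bm G^\dagger=2\ii\omega\,\bm G^\dagger\bm\Gamma\bm G .
\label{eq:resolvent}
\end{equation}
For $\alpha=0$, which is thermal equilibrium, this says that $\bm S=\widetilde{\bm S}$. For $\alpha\ne0$, put $\xi=\alpha'/(2\alpha\omega)$ and $\bm L=\bm G+\ii\xi\bm I$. Equation~\eqref{eq:resolvent} lets us complete the square:
\begin{equation}
\bm S=\alpha(\bm L\bm L^\dagger-\xi^2\bm I),\qquad \widetilde{\bm S}=\alpha(\bm L^\dagger\bm L-\xi^2\bm I).
\end{equation}
The two spectra coincide, and $\bm S\bm L=\bm L\widetilde{\bm S}$. The matrix $\bm L$ may be singular. However, the eigenvalues of $\bm L^\dagger\bm L$ are strictly positive on the side of the gap where they are larger. On that side $\bm L$ is the required bijection.

The two cases form a single condition. We call a list of baths \emph{inert} at $\omega$ if all $\bm q_a(\omega)$ are real and
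\begin{equation}
c_0\bm I+c_1\bm\gamma_a+c_2\bm q_a(\omega)=\bm 0\quad\text{for all }a,
\label{eq:inert}
\end{equation}
for some real $(c_0,c_1,c_2)\ne(0,0,0)$ independent of $a$. The first case is $c_2=0$ and the second is $c_2\ne0$. We have proved that inert baths give $\Ch_m=0$ in every open gap of every network.

\subsection{A flux from three baths}

To see what happens when Eq.~\eqref{eq:inert} fails, consider three scalar sites with diagonal stiffnesses $\lambda_a>0$ and baths $(\gamma_a,q_a)$. Define
\begin{equation}
\begin{gathered}
z_a=\frac{\lambda_a+\ii\omega\gamma_a}{q_a},\qquad p_{ab}=z_a+z_b^*,\\
h_a=q_a|z_a|^2=\frac{\lambda_a^2+\omega^2\gamma_a^2}{q_a}.
\end{gathered}
\label{eq:z}
\end{equation}
An uncoupled site has fluctuation intensity $1/h_a$. By Eq.~\eqref{eq:H}, a real coupling $\mathcal K_{ab}$ contributes $\mathcal K_{ab}p_{ab}$ to $H_{ab}$ at first order. Each spring thus acquires a phase.

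The gauge-invariant quantity is the phase of the product around a triangle. Expanding it gives
\begin{equation}
p_{12}p_{23}p_{31}=2\re(z_1z_2z_3)+\sum_{\rm cyc}|z_a|^2p_{bc},
\end{equation}
where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. With $\beta_a=\im z_a=\omega\gamma_a/q_a$,
\begin{equation}
\im(p_{12}p_{23}p_{31})=\sum_{\rm cyc}\frac{h_a}{q_a}(\beta_b-\beta_c).
\label{eq:triple}
\end{equation}
Weak springs mix the sites when these are \emph{resonant}, $h_1=h_2=h_3=h_*$. In that case
\begin{equation}
\im(p_{12}p_{23}p_{31})=\frac{h_*\omega\Delta}{q_1q_2q_3},\qquad
\Delta=\begin{vmatrix}1&1&1\\ \gamma_1&\gamma_2&\gamma_3\\ q_1&q_2&q_3\end{vmatrix}.
\label{eq:flux}
\end{equation}
The triangle therefore carries a flux different from $0$ and $\pi$ exactly when its baths are not inert.

\subsection{Classification of on-site baths}

A single nontrivial phase is enough to build every band structure.

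\resultbox{\textbf{Theorem 1.} Fix $\omega\neq0$ and a finite list of baths.

(a) If the list is inert, then $\Ch_m=0$ in every open gap of every network built from it.

(b) If it is not inert, then for every finite-range Hermitian Bloch matrix $\bm Z(\bm k)$ and every $\eta>0$ there is a pinned network built from it whose spectrum $\bm S$ reproduces $\bm Z$ within $\eta$.}

Part (a) was proved above. Part (b) is proved in Appendix~\ref{app:universal}. There we bring the sites into resonance by pinning, and generate each hopping amplitude of $\bm Z$ through one or two auxiliary sites at a time. The reduction of weakly coupled resonators to a tight-binding model is the principle of perturbative metamaterials~\cite{matlack}, and auxiliary sites are a standard device of Hamiltonian simulation~\cite{oliveira}. What we add is that every non-inert list supplies the complex amplitudes that these methods need.

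To obtain prescribed invariants, let $k_1,k_2$ be the Bloch phases and take the model of Ref.~\cite{qwz} with $k_1$ replaced by $nk_1$:
\begin{equation}
\begin{split}
\bm Z_n={}&\sin(nk_1)\bm\sigma_x+\sin k_2\,\bm\sigma_y\\
&+[1+\cos(nk_1)+\cos k_2]\bm\sigma_z .
\end{split}
\end{equation}
Its gap is full, and its Chern number is $n$ times that of $\bm Z_1$, which is $\pm1$. Direct sums of shifted copies show that, in case (b), any finite sequence of integers occurs as the Chern numbers of full gaps of $\bm S$.

The theorem has three immediate consequences.

(i) One chiral bath is enough for all Chern numbers. This applies to the bath~\eqref{eq:maire} at any $\chi\ne0$, however small.

(ii) Isotropic achiral baths are inert exactly when the points $(\gamma_a,q_a)$ lie on a line. Two points always do. A binary crystal with such baths is therefore Chern-trivial at every nonzero frequency, whatever its temperatures, frictions, or persistence times.

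(iii) For isotropic heat baths, Eq.~\eqref{eq:inert} becomes $c_0/\gamma_a+c_1+2c_2T_a=0$.

\resultbox{Isotropic heat baths can produce Chern bands if and only if their points $(1/\gamma_a,T_a)$ in the mobility--temperature plane are not collinear.}

\section{Exact phase diagram of a thermal kagome lattice}
\label{sec:kagome}

The networks of Theorem 1(b) are designed for generality. We now show that a nearest-neighbor lattice with three bands already displays the effect. By consequence (ii), three is the smallest possible number of bands for scalar displacements.

\subsection{Closing of the gaps at the \texorpdfstring{$\bm M$}{M} points}

Take a kagome lattice with $d=1$. Let $\bm r_1,\bm r_2,\bm r_3$ be the corners of one triangle in counterclockwise order. Sublattice $a$ has pinning $\mu_a\ge0$ and bath $(\gamma_a,q_a)$. For cyclic $(a,b,c)$, the springs between sublattices $b$ and $c$ have stiffness $\kappa_a>0$, and we set $\bm\delta_a=\bm r_c-\bm r_b$ and $\theta_a=\bm k\cdot\bm\delta_a$. Note that $\theta_1+\theta_2+\theta_3=0$.

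In this section we include the site positions in the Fourier phases. This changes the Berry curvature by a total derivative and leaves $\Ch_m$ unchanged. The stiffness is then real and symmetric at each $\bm k$:
\begin{equation}
\mathcal K_{aa}=\lambda_a=\mu_a+2\kappa_b+2\kappa_c,\quad \mathcal K_{bc}=-2\kappa_a\cos\theta_a .
\end{equation}
In the notation of Eq.~\eqref{eq:z},
\begin{equation}
\begin{aligned}
H_{aa}&=h_a+\mathcal K_{ab}^2/q_b+\mathcal K_{ac}^2/q_c,\\
H_{ab}&=\mathcal K_{ab}\,p_{ab}+\mathcal K_{ac}\mathcal K_{cb}/q_c .
\end{aligned}
\label{eq:Hkagome}
\end{equation}

Let $\bm M_a$ be the point of the zone where $\cos\theta_b=\cos\theta_c=0$. There, sublattice $a$ decouples and gives the eigenvalue $1/h_a$ of $\bm S$, which we call the \emph{site level}. The remaining $2\times2$ block of $\bm H-h_a\bm I$ has determinant and trace
\begin{align}
F_a={}&\Big(h_b-h_a+\frac{4\kappa_a^2}{q_c}\Big)\Big(h_c-h_a+\frac{4\kappa_a^2}{q_b}\Big)\notag\\
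&-4\kappa_a^2|p_{bc}|^2,\label{eq:F}\\
R_a={}&h_b+h_c-2h_a+4\kappa_a^2\Big(\frac1{q_b}+\frac1{q_c}\Big).
\end{align}
If $F_a<0$, the site level is the middle eigenvalue of $\bm S(\bm M_a)$. If $F_a>0$, it is the largest for $R_a>0$ and the smallest for $R_a<0$. We count these two possibilities by
\begin{equation}
N_\pm=\#\{a:\ F_a>0,\ \pm R_a>0\}.
\end{equation}

\subsection{Topology of both gaps}

In an inversion-symmetric lattice, data at the symmetric points generally fix only the parity of a Chern number~\cite{hughes}. Here the level orderings and the sign of $\omega\Delta$ fix the integer.

\resultbox{\textbf{Theorem 2.} Let $\omega\Delta\neq0$. Gap 1 is closed if and only if $F_a=0$ and $R_a<0$ for some $a$. Gap 2 is closed if and only if $F_a=0$ and $R_a>0$ for some $a$. Whenever the corresponding gap is open,
\begin{equation}
\begin{aligned}
\Ch_1&=\sgn(\omega\Delta)\,(N_--1),\\
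\Ch_2&=\sgn(\omega\Delta)\,(N_+-1).
\end{aligned}
\label{eq:chern}
\end{equation}}

The proof, in Appendix~\ref{app:kagome}, assumes neither weak coupling nor weak driving. It excludes degeneracies away from the $\bm M$ points and computes the orientation of each Dirac cone exactly. The remaining case $\Delta=0$ is trivial by Theorem 1(a).

Resonant sites always give a topological phase. Indeed, $|p_{bc}|^2\ge(\lambda_b/q_b+\lambda_c/q_c)^2\ge4\lambda_b\lambda_c/(q_bq_c)$. For $h_1=h_2=h_3$, Eq.~\eqref{eq:F} therefore yields
\begin{equation}
F_a\le\frac{16\kappa_a^2}{q_bq_c}\left(\kappa_a^2-\lambda_b\lambda_c\right)<0 .
\label{eq:resonant}
\end{equation}
Then $N_\pm=0$ and $\Ch_1=\Ch_2=-\sgn(\omega\Delta)$.

\subsection{Arbitrarily close to equilibrium}

Take identical springs and identical pinning, which may vanish. Couple the three sublattices to heat baths with friction and temperature $(\gamma,T)$, $(\gamma',T)$, and $(\gamma,T')$. Then $\Delta=2\gamma(\gamma'-\gamma)(T'-T)$.

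At $\gamma'=\gamma$ and $T'=T$ the sites are resonant, so $F_a<0$. Given any $\omega_0$, these inequalities persist for all $|\omega|\le\omega_0$ when both contrasts are small enough. For such nonzero contrasts and $0<|\omega|\le\omega_0$,
\begin{equation}
\Ch_1=\Ch_2=-\sgn\left[\omega(\gamma'-\gamma)(T'-T)\right].
\end{equation}
A slight change of drag on one sublattice and a slight heating of another are sufficient. There is no threshold and no tuning, although the gaps shrink to zero with the contrasts.

\subsection{At every frequency}

Take three distinct frictions, with $T_a=D\gamma_a$ and $\lambda_a=\nu\gamma_a$. All sites then share the diffusion constant $D$ and the relaxation rate $\nu$. Any $\nu$ large enough to make $\mu_a\ge0$ is allowed. Now $h_a=(\nu^2+\omega^2)/(2D)$, so the sites are resonant at all frequencies, and $\Delta$ is $2D$ times a Vandermonde determinant. For every $\omega\ne0$,
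\begin{equation}
\Ch_1=\Ch_2=-\sgn\Big[\omega\prod_{a<b}(\gamma_b-\gamma_a)\Big].
\end{equation}

\resultbox{A single steady state, driven only by white thermal noise, can have Chern bands at all nonzero observation frequencies.}

\section{Bulk--boundary correspondence}
\label{sec:edge}

Counting edge modes requires a full gap. Theorem 1(b) provides full gaps with any Chern number. Appendix~\ref{app:full} shows that both gaps of the kagome lattice can also be made full, for any three baths with $\Delta\neq0$.

Cut such a network along a lattice direction. The springs and pinning may be modified in finitely many rows, periodically along the edge. Equation~\eqref{eq:H} still holds in the half plane. Because $\bm Q^{-1}$ is on-site, a condition whose relevance was pointed out in Ref.~\cite{maire}, the resulting $\bm H$ differs from the restriction of the bulk operator only in a strip.

We can thus apply the standard bulk--edge theorem~\cite{hatsugai,prodan}. It states that a finite-range periodic Hermitian operator, restricted to a half plane with any such boundary term, has a net number of edge branches crossing a full gap equal to the Chern number, up to the sign set by the edge orientation. Inversion preserves eigenvectors and is monotonic on positive eigenvalues. Hence at least $|\Ch_m|$ edge-localized branches cross full gap $m$ of $\bm S$.

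Any non-inert list of baths can therefore enforce arbitrarily many boundary fluctuation modes. As in Ref.~\cite{maire}, the eigenvalues along these branches are intensities, so no one-way transport is implied.

\section{Discussion and outlook}
\label{sec:discussion}

The ability of on-site baths to create Chern bands is decided by Eq.~\eqref{eq:inert} and the reality of the noise spectrum. Broken detailed balance is not sufficient, since two-temperature binary crystals are always trivial. Chiral forcing is not necessary, since three heat baths can do everything that it does. We close with the scope of these statements.

\subsection{Where does the handedness come from?}

A nonzero Chern number still requires broken mirror symmetry. In the kagome lattice neither the springs nor any single bath distinguishes left from right. The orientation is set by the cyclic order of the three baths around a triangle, through the sign of $\Delta$.

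This is consistent with the necessity of chirality in Ref.~\cite{maire}, where the friction is uniform. Section~\ref{sec:nogo} extends that statement to arbitrary real noise spectra, including site-dependent and anisotropic ones. It also shows that nonuniform friction is the only way around it within the present class of models.

\subsection{Inertia and the choice of norm}

Masses replace $\K$ by $\K-\omega^2\bm m$, with $\bm m$ diagonal. The proof of Theorem 1(a) does not use the positivity of $\K$, and in part (b) the shift can be absorbed into the pinning. Theorem 1 therefore holds for underdamped networks as well.

The eigenvectors of a correlation matrix depend on an inner product. Like Ref.~\cite{maire}, we use the Euclidean norm of the physical displacements. With a positive on-site weight $\bm W$, the change of variables $\bm u\to\bm W^{1/2}\bm u$ shows that Theorem 1(a) holds with $\bm I$ replaced by $\bm W$ in Eq.~\eqref{eq:inert}. Open gaps and their Chern numbers survive small changes of $\bm W$. The special choice $\bm W=\bm\Gamma$, however, makes every achiral system trivial.

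\subsection{Limits of the construction}

The networks of Theorem 1(b) are tuned to one frequency. They may have large cells and crossing springs, and their gaps are narrow compared with the mean intensity. We have not determined the largest topological gap available at a given temperature contrast or entropy production. Anharmonic forces, and forces correlated between sites, lie outside the classification.

\onecolumngrid
\appendix

\section{Construction of arbitrary fluctuation bands}
\label{app:universal}

We prove Theorem 1(b) by three successive reductions. They can be chained: if $\bm X$ reproduces $\bm Y$ within $\eta_1$, and $\bm Y$ reproduces $\bm Z$ within $\eta_2$ with scale $\ell$, then $\bm X$ reproduces $\bm Z$ within $\eta_2+\eta_1/\ell$.

\subsection{Perturbation of a flat cluster}

Open gaps and their Chern numbers are stable under perturbations that are small uniformly in $\bm k$. We combine this fact with degenerate perturbation theory~\cite{kato,bravyi}, in the following form.

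Let $\bm X_\epsilon=\bm X_0+\epsilon\bm X_1+\epsilon^2\bm X_2+\mathcal O(\epsilon^3)$ be Hermitian, smooth in $(\epsilon,\bm k)$, and periodic in $\bm k$, with $\bm X_0$ independent of $\bm k$. Let $x_0$ be an eigenvalue of $\bm X_0$ with projector $\bm P$, and let $\bm R$ be the inverse of $\bm X_0-x_0$ on the complementary space. For small $\epsilon$, the eigenvalues near $x_0$ stay separated from the others. Their eigenspace has a smooth \emph{periodic} orthonormal frame, obtained by the direct rotation from the range of $\bm P$. In this frame $\bm X_\epsilon$ acts as
\begin{equation}
x_0+\epsilon\,\bm P\bm X_1\bm P+\epsilon^2\,\bm P(\bm X_2-\bm X_1\bm R\bm X_1)\bm P+\mathcal O(\epsilon^3),
\label{eq:SW}
\end{equation}
uniformly in $\bm k$.

The projector on the bands below the cluster tends to a constant, so its Chern number is zero. Because the frame is periodic, Chern numbers inside the cluster are those of the matrix~\eqref{eq:SW}. Hence, within any $\eta$ and for small enough $\epsilon>0$, $\bm X_\epsilon$ reproduces $\bm P\bm X_1\bm P$. If that term vanishes, $\bm X_\epsilon$ reproduces the coefficient of $\epsilon^2$.

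\subsection{Sites on rails}

This step is needed only for $d=2$. We put a site on a \emph{rail} along a unit vector $\bm e$ by adding the pinning $\Lambda(\bm I-\bm e\bm e^\T)$. Let $\bm\Pi$ be the constant projector on all coordinates not affected by $\Lambda$. The matrix $\bm\Pi\bm A\bm\Pi$ is invertible on the range of $\bm\Pi$, for the same reason as $\bm A$. Call its inverse $\bm G_\Pi$. As $\Lambda\to\infty$, block inversion gives
\begin{equation}
\bm G\to\bm G_\Pi\oplus\bm 0,\qquad \bm S\to\bm S_\Pi\oplus\bm 0,\qquad \bm S_\Pi=\bm G_\Pi(\bm\Pi\bm Q\bm\Pi)\bm G_\Pi^\dagger>0,
\end{equation}
uniformly in $\bm k$. The frozen bands are the lowest, and their projector tends to the constant $\bm I-\bm\Pi$. Thus $\bm S$ reproduces $\bm S_\Pi$ for large $\Lambda$.

In $\bm S_\Pi$, a site on a rail is a scalar site with bath $(\bm e^\T\bm\gamma\bm e,\ \bm e^\T\bm q\bm e)$. A spring between two such sites gives the coupling $-\kappa_{ij}(\bm n_{ij}\cdot\bm e_i)(\bm n_{ij}\cdot\bm e_j)$. For $d=1$, all sites are already scalar, and we set $\bm e=\bm n=1$ below.

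A non-inert list falls into one of two cases.

\emph{Case I: all $\bm q_a$ are real.} Consider the points $(\bm e^\T\bm\gamma_a\bm e,\ \bm e^\T\bm q_a\bm e)$ for all $a$ and all unit vectors $\bm e$. If they lay on a line, Eq.~\eqref{eq:inert} would hold, because a real symmetric matrix is determined by its quadratic form. We can therefore choose three scalar site types, labeled $1,2,3$, with $\Delta\ne0$.

\emph{Case II: some bath $(\bm\gamma,\bm q)$ is chiral.} Here $d=2$. Type 1 is this bath on a rail, and the \emph{free} type is the same bath without a rail.

\subsection{Resonance and weak springs}

We start without springs and choose the pinning so that each site has exactly one eigenvalue of $\bm H$ equal to a common value $h_*$. For a scalar type this requires the pinning $(h_*q_a-\omega^2\gamma_a^2)^{1/2}$, which is positive when $h_*$ is large.

In Case II we choose $h_*$ as follows. Pin the free type with $\mu\bm I$. Let $h_*$ be the smaller eigenvalue of $(\mu+\ii\omega\bm\gamma)\bm q^{-1}(\mu-\ii\omega\bm\gamma)$, with unit eigenvector $\bm v$, and define
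\begin{equation}
\bm w=\bm q^{-1}(\mu-\ii\omega\bm\gamma)\bm v,\qquad \bm y=z_1\bm v+\bm w .
\end{equation}
The off-diagonal entry of $\bm q$ is not real. Its largest eigenvalue $q_+$ is therefore simple, and the eigenvector $\bm v_+$ satisfies $\im(v_{+,x}v_{+,y}^*)\ne0$. As $\mu\to\infty$, with a suitable phase for $\bm v$,
\begin{equation}
\frac{h_*}{\mu^2}\to\frac1{q_+},\qquad \bm v\to\bm v_+,\qquad \frac{\bm w}{\mu}\to\frac{\bm v_+}{q_+},\qquad \frac{z_1}{\mu}\to\frac1{\sqrt{q_1q_+}} .
\end{equation}
So $\bm y/\mu$ tends to a positive multiple of $\bm v_+$. We fix $\mu$ large enough that $h_*$ is simple and
\begin{equation}
\re(\bm v^\dagger\bm w)>0,\qquad \im(y_xy_y^*)\ne0 .
\label{eq:y}
\end{equation}

Now add springs $\epsilon\kappa_{ij}$ and shift the pinning of each site by $\epsilon\nu_i\bm I$. The $\nu_i$ may have either sign, since the total pinning stays positive for small $\epsilon$. With $\K=\K_0+\epsilon\K_1$, the first-order term of $\bm H$ is $\bm H_1=\bm A_0^\dagger\bm Q^{-1}\K_1+\K_1\bm Q^{-1}\bm A_0$. On the resonant space, the first-order term of the spectrum is $-\bm P\bm H_1\bm P/h_*^2$. By Eq.~\eqref{eq:SW}, $\bm S_\Pi$ reproduces $\bm Y=-\bm P\bm H_1\bm P$. This is a tight-binding matrix with one orbital per site and hoppings
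\begin{equation}
Y_{ij}=\begin{cases}\kappa_{ij}(\bm n_{ij}\cdot\bm e_i)(\bm n_{ij}\cdot\bm e_j)\,p_{ab},& i,j\text{ of scalar types }a,b,\\[2pt]
\kappa_{ij}(\bm n_{ij}\cdot\bm e_i)\,\bm n_{ij}^\T\bm y,& i\text{ of type 1},\ j\text{ free}.\end{cases}
\label{eq:Y}
\end{equation}
The diagonal entry $Y_{ii}$ is affine in $\nu_i$, with slope $-2\re z_a$ or $-2\re(\bm v^\dagger\bm w)$. Both slopes are nonzero, so the diagonal of $\bm Y$ can be prescribed freely.

\subsection{Auxiliary sites}

For each orbital of the target $\bm Z$, place one \emph{main} site of type 1 in every cell. Main sites are not joined directly. For a pair $i\neq j$ with $Z_{ij}\ne0$, we add small groups of auxiliary sites attached only to $i$ and $j$, and repeat them periodically. The sites of a group are assigned to the same cell. All positions are generic, so that no factor $\bm n\cdot\bm e$ in Eq.~\eqref{eq:Y} vanishes.

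Let $\bm B$ be the block of $\bm Y$ inside a group, chosen invertible. Scale the springs between main and auxiliary sites by $t$, and the diagonal entries of the main sites by $t^2$. At $t=0$ the main sites span the kernel of $\bm Y$, and the first-order term of Eq.~\eqref{eq:SW} vanishes on this kernel. For small $t$, $\bm Y$ therefore reproduces a matrix on the main sites. Each group contributes to its $ij$ entry the amplitude
\begin{equation}
-\sum_{l,l'}Y_{il}\,(\bm B^{-1})_{ll'}\,Y_{l'j},
\end{equation}
where the factors of $t$ have been removed. We use three kinds of group.

\emph{Real link.} Take one site $l$ of type 1, joined to $i$ and $j$, with $B=\pm1$. Since $p_{11}>0$, the amplitude is real and nonzero.

\emph{Complex link, Case I.} Take a chain $i$--$l$--$l'$--$j$, with $l$ of type 2 and $l'$ of type 3. The amplitude is $Y_{il}Y_{ll'}Y_{l'j}/\det\bm B$, a nonzero real multiple of $p_{12}p_{23}p_{31}$. It is not real, by Eq.~\eqref{eq:flux}. The diagonal of $\bm B$ can be chosen to give $\det\bm B$ either sign.

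\emph{Complex link, Case II.} Take one free site $l$ off the line through $i$ and $j$, joined to both, with $B=\pm1$. Let $\bm n$ and $\bm n'$ be the two bond directions. The amplitude is a nonzero real multiple of $(\bm n^\T\bm y)(\bm n'^\T\bm y)^*$, whose imaginary part is $(n_xn_y'-n_yn_x')\im(y_xy_y^*)$. This is nonzero by Eq.~\eqref{eq:y}. Bond angles generate hopping phases in the same way in gyroscopic lattices~\cite{nash}.

For each link, a spring constant sets the modulus of the amplitude and $\bm B$ sets its sign. A real and a nonreal number span $\mathbb C$ over $\mathbb R$. One real and one complex link in parallel can therefore produce any value of $Z_{ij}$. The groups also shift the on-site terms of $i$ and $j$ by real constants. We choose the diagonal entries of the main sites so that the totals equal $Z_{ii}$.

The coefficient of $t^2$ is now exactly $\bm Z$. Choosing first $t$ small, then $\epsilon$ small, and finally $\Lambda$ large gives a network with finite parameters whose spectrum reproduces $\bm Z$ within $\eta$. This proves Theorem 1(b).

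\section{Gap closings and Chern numbers of the kagome lattice}
\label{app:kagome}

Throughout this appendix, $\omega\Delta\ne0$.

\subsection{No degeneracy away from the \texorpdfstring{$\bm M$}{M} points}

Let $\bm H\bm v=h\bm v$ at some $\bm k$, where necessarily $h>0$, and put $\bm w=\bm Q^{-1}\bm A\bm v$. The eigenvalue equation splits into
\begin{equation}
\K\bm v=\bm Q\bm w+\ii\omega\bm\Gamma\bm v,\qquad \K\bm w=h\bm v-\ii\omega\bm\Gamma\bm w .
\label{eq:pair}
\end{equation}
Suppose that $(\bm v',\bm w')$ is a second, independent solution with the same $h$. Since $\K^\T=\K$, we have
\begin{equation}
\bm v'^\T\K\bm v=\bm v^\T\K\bm v',\qquad \bm w'^\T\K\bm w=\bm w^\T\K\bm w',\qquad \bm w'^\T\K\bm v=\bm v^\T\K\bm w'.
\end{equation}
Substituting Eq.~\eqref{eq:pair} turns these into
\begin{equation}
\bm v'^\T\bm Q\bm w=\bm v^\T\bm Q\bm w',\qquad \bm v^\T\bm w'=\bm v'^\T\bm w,\qquad 2\ii\omega\,\bm v^\T\bm\Gamma\bm w'=h\,\bm v^\T\bm v'-\bm w^\T\bm Q\bm w'.
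\end{equation}
The right side of the last identity is symmetric under exchange of the two solutions, so the left side is too. The three numbers $\mathcal W_a=v_aw_a'-v_a'w_a$ therefore obey
\begin{equation}
\sum_a\mathcal W_a=\sum_a\gamma_a\mathcal W_a=\sum_aq_a\mathcal W_a=0 .
\end{equation}
The determinant of this system is $\Delta$, so all $\mathcal W_a$ vanish.

Because $\mathcal W_1=0$, some nonzero combination of the two solutions has $v_1=w_1=0$. For this combination, the first rows of Eq.~\eqref{eq:pair} read
\begin{equation}
\mathcal K_{12}v_2+\mathcal K_{13}v_3=0,\qquad \mathcal K_{12}w_2+\mathcal K_{13}w_3=0 .
\end{equation}
Assume $\mathcal K_{12}\mathcal K_{13}\ne0$. After rescaling, $\bm v=(0,\mathcal K_{13},-\mathcal K_{12})^\T$ is real and $\bm w=\zeta\bm v$. Here $\zeta\ne0$ because $\bm A$ is invertible. Divide the second equation in \eqref{eq:pair} by $\zeta$ and take the imaginary parts of both equations. This gives
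\begin{equation}
q_b\im\zeta=-\omega\gamma_b,\qquad h\im\zeta^{-1}=\omega\gamma_b,\qquad b=2,3 .
\end{equation}
The second relation forces $\gamma_2=\gamma_3$, and the first then forces $q_2=q_3$. This contradicts $\Delta\ne0$.

Hence $\mathcal K_{12}\mathcal K_{13}=0$. The same argument applies to the other two sites, so at least two off-diagonal entries of $\K$ vanish. This means that $\bm k$ is one of the points $\bm M_a$.

At $\bm M_a$, the $2\times2$ block of $\bm H$ has off-diagonal entry $\pm2\kappa_ap_{bc}\ne0$, so its two eigenvalues are distinct. A degeneracy thus occurs exactly when one of them equals $h_a$, that is, when $F_a=0$. The other one is then $h'=h_a+R_a$, with $R_a\neq0$. If $R_a<0$, it gives the largest eigenvalue of $\bm S$, and the crossing closes gap 1. If $R_a>0$, the crossing closes gap 2. This proves the first part of Theorem 2.

\subsection{Orientation of the Dirac cones}

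By cyclic symmetry it suffices to treat a crossing at $\bm M_1$. Let $x=\mathcal K_{23}(\bm M_1)=\pm2\kappa_1$. The crossing states are $(1,0,0)^\T$ and a unit vector $(0,v_2,v_3)^\T$. By Eq.~\eqref{eq:Hkagome}, the matrix element of $\bm H$ between them is, to first order in $\bm k-\bm M_1$,
\begin{equation}
g=\mathcal K_{12}\,y_2+\mathcal K_{13}\,y_3,\qquad y_2=p_{12}v_2+\frac{x}{q_2}v_3,\qquad y_3=\frac{x}{q_3}v_2+p_{13}v_3 .
\end{equation}
Write the reduced spectrum in this ordered basis as $d_0\bm I+\bm d\cdot\bm\sigma$. On the crossing space $\delta\bm S=-\delta\bm H/h_1^2$, so $d_x-\ii d_y=-g/h_1^2$ to first order. The Jacobian of the cone is then
\begin{equation}
J=\frac{\partial(d_x,d_y)}{\partial(k_x,k_y)}=-\frac{\im(y_2^*y_3)}{h_1^4}\,\frac{\partial(\mathcal K_{12},\mathcal K_{13})}{\partial(k_x,k_y)} .
\label{eq:J}
\end{equation}

At $\bm M_1$ we have $\cos\theta_1=-\sin\theta_2\sin\theta_3$, and so $x=2\kappa_1\sin\theta_2\sin\theta_3$. Therefore
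\begin{equation}
\frac{\partial(\mathcal K_{12},\mathcal K_{13})}{\partial(k_x,k_y)}=4\kappa_2\kappa_3\sin\theta_2\sin\theta_3\,(\bm\delta_3\times\bm\delta_2)=-\frac{2\kappa_2\kappa_3}{\kappa_1}\,x\,(\bm\delta_2\times\bm\delta_3),
\label{eq:J1}
\end{equation}
where $\bm\delta_2\times\bm\delta_3>0$ for counterclockwise labels.

The spectral decomposition of the $2\times2$ block, whose eigenvalues are $h_1$ and $h_1+R_1$, gives
\begin{equation}
R_1|v_2|^2=h_3-h_1+\frac{x^2}{q_2},\qquad R_1|v_3|^2=h_2-h_1+\frac{x^2}{q_3},\qquad R_1v_2v_3^*=-x\,p_{23}.
\end{equation}
Using $p_{ab}^*=p_{ba}$, we find
\begin{equation}
\frac{R_1}{x}\,y_2^*y_3=\frac{h_3-h_1}{q_3}p_{21}+\frac{h_2-h_1}{q_2}p_{13}-(p_{12}p_{23}p_{31})^*+\frac{x^2}{q_2q_3}(p_{21}+p_{13}-p_{23}).
\end{equation}
The last bracket equals $z_1+z_1^*$ and is real. In the imaginary part of the other terms, Eq.~\eqref{eq:triple} cancels everything proportional to $h_2$ and $h_3$. What remains is
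\begin{equation}
\frac{R_1}{x}\im(y_2^*y_3)=h_1\sum_{\rm cyc}\frac{\beta_b-\beta_c}{q_a}=\frac{h_1\omega\Delta}{q_1q_2q_3}.
\label{eq:J2}
\end{equation}
Equations~\eqref{eq:J}, \eqref{eq:J1}, and \eqref{eq:J2} show that $J$ never vanishes, and that
\begin{equation}
\sgn J=\sgn(\omega\Delta R_1)=\begin{cases}-\sgn(\omega\Delta)&\text{for gap 1},\\ +\sgn(\omega\Delta)&\text{for gap 2}.\end{cases}
\label{eq:sign}
\end{equation}

\subsection{Counting the inversions}

When a gap is open, both sides of its formula in Eq.~\eqref{eq:chern} are locally constant in the parameters. We may therefore increase the pinning slightly and assume that the $h_a$ are distinct.

Multiply the off-diagonal entries of $\K$ by $t\in[0,1]$, keeping the $\lambda_a$ fixed. At $t=0$, $\bm S$ is a constant nondegenerate matrix. For small $t>0$ we thus have $\Ch_1=\Ch_2=0$ and $N_-=N_+=1$, in agreement with Eq.~\eqref{eq:chern}. Each $F_a$ is a polynomial of degree four in $t$, so gaps close at only finitely many values of $t$.

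Near one such closing, choose a smooth frame of the two crossing bands that consists of the exact eigenvectors at $\bm k=\bm M_a$, with the site state first. At that point $d_x=d_y=0$ for all nearby $t$, and $2d_z$ is the site level minus the level it meets. Since $J\ne0$, this is the only nearby zero of $(d_x,d_y)$. The Chern number of the gap therefore changes by the usual amount for a Dirac cone~\cite{haldane,maire},
\begin{equation}
\delta\Ch=\tfrac12\sgn J\,\left[\sgn d_z^{\rm after}-\sgn d_z^{\rm before}\right].
\end{equation}
Simultaneous closings add, and a touching without exchange of the levels contributes nothing.

When a site level rises from band 1 to band 2, $N_-$ decreases by one, and Eq.~\eqref{eq:sign} gives $\delta\Ch_1=-\sgn(\omega\Delta)$. When it rises from band 2 to band 3, $N_+$ increases by one and $\delta\Ch_2=\sgn(\omega\Delta)$. Downward crossings give the opposite changes. Both sides of Eq.~\eqref{eq:chern} thus jump equally along the whole path. This completes the proof of Theorem 2.

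\subsection{Full gaps}
\label{app:full}

Fix resonant values of the $\lambda_a$ and set $\kappa_a=\epsilon/|p_{bc}|$. By Eq.~\eqref{eq:SW}, for small $\epsilon$ the spectrum reproduces the matrix $\bm Y$ with zero diagonal and $Y_{bc}=x_ap_{bc}/|p_{bc}|$, where $x_a=2\cos\theta_a$. This is the kagome model of Ohgushi, Murakami, and Nagaosa~\cite{omn}, with flux $\phi=\arg(p_{12}p_{23}p_{31})$ per triangle. Equation~\eqref{eq:flux} gives $\sin\phi\ne0$.

For completeness, we check that its gaps are full. With $\rho=x_1x_2x_3$, the constraint on the angles gives $\sum_ax_a^2=4+\rho>0$, and
\begin{equation}
\det(E-\bm Y)=E^3-(4+\rho)E-2\rho\cos\phi .
\end{equation}
A double root would require $(4+\rho)^3=27\rho^2\cos^2\phi$. This is impossible, because $(\sum_ax_a^2)^3\ge27\rho^2$ and $\cos^2\phi<1$.

Now let $E$ be an eigenvalue at two wavevectors. If they have the same $\rho$, their spectra coincide, and $E$ belongs to the same band at both. Otherwise the determinant, being affine in $\rho$, vanishes at this $E$ for all $\bm k$, and the band index of $E$ is constant by continuity. The three band ranges are therefore disjoint. For small $\epsilon$, both gaps of $\bm S$ are full, with $\Ch_1=\Ch_2=-\sgn(\omega\Delta)$ by Eq.~\eqref{eq:resonant}.

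\twocolumngrid
\end{document}
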